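\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{quest}[theorem]{Question}

\begin{document}

\title[Sturmian Hamiltonians in Every Dimension]{Continuous Spectrum and Anomalous Transport for Non-Separable Sturmian Hamiltonians in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


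\begin{abstract}
We introduce a non-separable $d$-dimensional version of the Sturmian Hamiltonians. For $d=2$ it is a nearest neighbor Schr\"odinger operator on the honeycomb lattice with a three-valued cut-and-project potential. For every dimension, every coupling constant, every frequency of bounded type, and almost every phase, we prove that the spectrum is purely continuous and that the time-averaged transport exponents of all orders lie strictly between $0$ and $1$. We also show that the integrated density of states is H\"older continuous, and we obtain a power-law lower bound on transport for all regular phases without time averaging. The proofs rest on the fact that these quasicrystal Hamiltonians are integrable: they have commuting integrals of motion of finite range, which take over the role of the transfer matrix traces.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

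This paper is concerned with the discrete Schr\"odinger operators
\begin{equation}\label{e.H}
[H_{\lambda,\alpha,\theta}\psi](x)=\sum_{y\sim x}\psi(y)+\lambda V_{\alpha,\theta}(x)\psi(x)
\end{equation}
on the following periodic graph. Let $d\ge1$ and $n=d+1$, and identify $\E=\R^n/\R(1,\dots,1)$ with the Euclidean space $(1,\dots,1)^\perp$. For $i\ne j$ and $m\in\Z$, the function
$$
a(x)=x_i-x_j-m
$$
defines an oriented hyperplane in $\E$, which we call the \emph{wall} $a$. The walls cut $\E$ into congruent simplices. The vertex set $\cV$ consists of their barycenters, and $x\sim y$ means that the two simplices share a facet. This graph is $\Z$ for $d=1$, the honeycomb lattice for $d=2$, and the sodalite net for $d=3$.

Let $\lambda>0$ be the coupling constant, $\alpha\in(0,1)\setminus\Q$ the frequency, and $\theta\in\T^n=\R^n/\Z^n$ the phase. Write $\partial x$ for the set of the $n$ walls that bound the simplex of $x$, oriented so that $a(x)>0$. With $\{\cdot\}$ denoting the fractional part, the potential is
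\begin{equation}\label{e.V}
V_{\alpha,\theta}(x)=\alpha-1+\sum_{a\in\partial x}\{\Theta_a\},\qquad \Theta_a=\theta_i-\theta_j+m\alpha .
\end{equation}
The phase is called \emph{regular} if no $\Theta_a$ is an integer. Since $\sum_{a\in\partial x}a=1$, we have $\sum_{a\in\partial x}\Theta_a=-\alpha$, and hence $V$ takes its values in $\{0,1,\dots,d\}$. Moreover, $V_{\alpha,\theta}(x+k)=V_{\alpha,\theta+\alpha k}(x)$ for $k\in\Z^n$. Thus $V$ is a cut-and-project potential with polytopal windows, quasi-periodic in all directions.

For $d=1$, formula \eqref{e.V} reads $V(k)=\chi_{[1-\alpha,1)}(k\alpha+\theta_1-\theta_2 \bmod 1)$ at regular phases. So \eqref{e.H} is the usual Sturmian Hamiltonian, and $\alpha=\frac{\sqrt5-1}2$ gives the Fibonacci Hamiltonian. For $d=2$, label the honeycomb lattice by the $k\in\Z^3$ with $k_1+k_2+k_3\in\{-1,-2\}$. With phases $\phi_1+\phi_2+\phi_3=0$, we get
$$
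V(k)=\alpha-1+\begin{cases}\sum_{j=1}^3\{\phi_j+k_j\alpha\} & k_1+k_2+k_3=-1,\\ \sum_{j=1}^3\{-\phi_j-(k_j+1)\alpha\} & k_1+k_2+k_3=-2.\end{cases}
$$
The graph is not a Cartesian product, and the potential is modulated along three directions of the plane. There is no separation of variables.

Fix a vertex $o$, let $X$ be multiplication by $x-o$, and write $H=H_{\lambda,\alpha,\theta}$. As in \cite{DGLQ}, we use the moments and time averages
$$
\langle|X|^p\rangle(t)=\sum_{x\in\cV}|x-o|^p\,|\langle\delta_x,e^{-itH}\delta_o\rangle|^2,\qquad
\langle f\rangle(T)=\frac2T\int_0^\infty e^{-2t/T}f(t)\,dt,
$$
and, for $p>0$, the transport exponents
$$
\beta^+(p)=\limsup_{t\to\infty}\frac{\log\langle|X|^p\rangle(t)}{p\log t},\qquad
\tilde\beta^+(p)=\limsup_{T\to\infty}\frac{\log\langle\langle|X|^p\rangle\rangle(T)}{p\log T}.
$$
Lower limits define $\beta^-(p)$ and $\tilde\beta^-(p)$, and we set $\alpha_u^\pm=\lim_{p\to\infty}\beta^\pm(p)$. All these numbers lie in $[0,1]$, and $\tilde\beta^+(p)\le\beta^+(p)$. One speaks of anomalous transport when the exponents differ from $0$ and $1$.

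Quasicrystals are expected to have critical states and anomalous transport. In one dimension this picture rests on firm ground. Sturmian Hamiltonians have purely singular continuous spectrum \cite{BIST,DKL}. Their time-averaged exponents are positive for frequencies of bounded density \cite{DKL}, and upper bounds at large coupling were proved in \cite{DT} for the Fibonacci case and by Damanik, Gorodetski, Liu and Qu \cite{DGLQ} for more general frequencies. Further developments include \cite{Cao,DGY}. This theory is built on $2\times2$ transfer matrices and their traces.

These tools are not available in the dimensions in which quasicrystals actually occur. Fine spectral results exist for models that factor into one-dimensional ones, such as the square Fibonacci Hamiltonian \cite{DG,DGS}. For other models one knows general facts, among them the connection between jumps of the density of states and finitely supported eigenfunctions \cite{KLS}. Anomalous transport has been observed numerically since the early 1990's \cite{PSB}. We refer to \cite{Adi,Bec,DEG} for accounts of how little has been proved. To our knowledge, neither purely continuous spectrum nor anomalous transport has been established in the literature for a non-separable quasicrystal in dimension $d\ge2$.

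Our main result establishes both, with no restriction on the coupling.

\begin{theorem}\label{t.main}
Let $d\ge1$ and $\lambda>0$, and let $\alpha$ be of bounded type. There is $c>0$ such that for almost every $\theta$, the operator $H_{\lambda,\alpha,\theta}$ has purely continuous spectrum and
$$
c\le\tilde\beta^-(p)\le\tilde\beta^+(p)\le\beta^+(p)\le1-\frac{c}{1+p}\qquad\text{for every } p>0.
$$
\end{theorem}

The second result concerns the density of states measure $dN$, which is the phase average of the spectral measure of $\delta_o$. It also gives a lower bound on transport that needs no averaging.

\begin{theorem}\label{t.holder}
Let $d\ge1$ and $\lambda>0$, and let $\alpha$ be of bounded type.

{\rm (a)} There are $C,s>0$ such that $dN(I)\le C|I|^s$ for every interval $I$.

{\rm (b)} There is $c>0$ such that $\alpha_u^-\ge c$ for every regular phase.
\end{theorem}

Behind both theorems is the following structure, which is present at all irrational frequencies.

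\begin{theorem}\label{t.integrable}
Let $d\ge1$, $\lambda>0$, and $\alpha\in(0,1)\setminus\Q$, and let $\theta$ be regular. There are bounded operators $K_1,\dots,K_d$ of finite range, with $K_r^*=K_{n-r}$, that commute with each other and with $H_{\lambda,\alpha,\theta}$. For every $\xi\in\C^d$, the functions $u:\cV\to\C$ with $K_ru=\xi_ru$ for $1\le r\le d$ form a space of dimension $d!\,(d+1)!$.
\end{theorem}

\begin{remark}
(a) We construct such operators at every scale $q$, where $p/q>\alpha$ is a convergent, with norms bounded independently of $q$. In one dimension the relevant operator is the transfer matrix trace over $q$ sites, evaluated at $H$, and its boundedness is the trace bound of S\"ut\H{o} \cite{Suto} and of \cite{BIST}. Viewing a trace as an operator is suggested by the ``magic formula'' of Damanik, Killip and Simon \cite{DKS}.

(b) The algebra has several precedents. One may read \eqref{e.H} as a Perk--Schultz chain \cite{PS} on $n$ sites, with colors on a circle and a boundary condition twisted by the rotation $\alpha$. The intertwiners of Section~\ref{s.structure} are relatives of the Gutkin--Sutherland propagation operator \cite{GS}; compare \cite{vDE,EOS}. The sums over curves in Section~\ref{s.integrals} were suggested by vertex models and by the skein algebra of the torus \cite{MS}. No result of these papers is needed below.
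\end{remark}

\begin{remark}
The method uses the exact form of \eqref{e.V}, and it does not cover the Laplacian on the Penrose tiling. We do not determine the values of the exponents, and our upper bound does not give $\alpha_u^+<1$. For $d\ge2$ we also leave the following open.
\end{remark}

\begin{quest}
Is there absolutely continuous spectrum for small $\lambda$? Are eigenvalues absent for every phase?
\end{quest}

Throughout, $C$ and $c$ are positive constants that depend only on $d,\lambda,\alpha$ and on any subscripts shown. For $t\in\R$, $\|t\|$ is the distance from $t$ to $\Z$.

\section{The Structure of the Parameter Space}\label{s.structure}

In this section we show how operators with different frequencies and phases are intertwined. We fix $\lambda$ and put
\begin{equation}\label{e.kappa}
\mu=-\lambda=\kappa-\kappa^{-1},\quad \kappa\in(0,1),\qquad\text{so that}\quad\kappa^2=1+\mu\kappa .
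\end{equation}
We let $\omega=(\alpha,\theta)$ range over $\R\times\R^n$ and define $H_\omega$ by \eqref{e.H}--\eqref{e.V}. The hyperplanes $\{\Theta_a=\ell\}$, $\ell\in\Z$, and $\{\alpha=r\}$, $r\in\Q$, are called \emph{critical}. A point $\omega$ is \emph{regular} if it lies on no critical hyperplane and \emph{simple} if it lies on exactly one.

The vertices are the classes of those $x\in\frac1n\Z^n$ whose coordinates are distinct modulo $1$. The group $W=S_n\ltimes\Z^n$ acts by
$$
gx=\bar gx+k,\qquad g\omega=(\alpha,\bar g\theta-\alpha k),\qquad g=(\bar g,k).
$$
It contains the reflection $s_a$ in each wall $a$, and these reflections generate a subgroup that acts simply transitively on $\cV$. Let $R_a\delta_x=\delta_{s_ax}$, let $\chi_a$ be multiplication by the indicator of $\{a>0\}$, and set
$$
T_a=R_a+\mu\chi_a .
$$

\begin{defi}
A family of real matrices $F_\omega(x,y)$, $x,y\in\cV$, defined for regular $\omega$ with $\alpha<b$, is \emph{admissible} on $\{\alpha<b\}$ if the following hold.
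\begin{itemize}
\item[(A1)] It has finite range $\rho$, that is, $F_\omega(x,y)=0$ for $|x-y|>\rho$. It is \emph{equivariant}, that is, it is $\Z^n$-periodic in $\theta$ and $F_{g\omega}(gx,gy)=F_\omega(x,y)$ for $g\in W$.
\item[(A2)] Each entry is constant on the chambers of some locally finite family of critical hyperplanes. In particular, $F$ has entrywise one-sided limits at simple points.
\item[(A3)] At a simple point of $\{\Theta_a=\ell\}$, the limit $F^+$ from the side $\Theta_a>\ell$ commutes with $T_a$.
\item[(A4)] At a simple point of $\{\alpha=r\}$, $r<b$, the two limits coincide.
\end{itemize}
\end{defi}

Admissible families form an algebra that is closed under transposition.

At a simple point of $\{\Theta_a=\ell\}$, the element $s_a$ acts, modulo $\Z^n$, by $\theta\mapsto\theta-(\Theta_a-\ell)(e_i-e_j)$. It fixes the point and exchanges the two sides of the hyperplane. Hence the two limits of a family that obeys (A1) and (A2) satisfy
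\begin{equation}\label{e.mirror}
F^-=R_aF^+R_a .
\end{equation}

\begin{lemma}\label{l.H}
The family $H_\omega$ is admissible for all $\alpha$, and $H_{(\alpha-1,\theta)}=H_{(\alpha,\theta)}-\lambda$.
\end{lemma}

\begin{proof}
We have $V_\omega(x)=-1-\sum_{a\in\partial x}\lfloor\Theta_a\rfloor$. This and \eqref{e.V} give everything except (A3). Let $\Pi$ be the projection onto the vertices whose simplex has a facet in the wall $a$. The edges that cross $a$ join these vertices to their mirror images. In the limit from $\Theta_a>\ell$, we have $\{\Theta_a\}\to0$ and $\{\Theta_{-a}\}\to1$. Therefore
$$
H^+=H'+\Pi\big(R_a+\lambda(1-\chi_a)\big)=H'+\Pi(T_a+\lambda),
$$
where $H'$ collects the remaining edges and potential terms. Both $H'$ and $\Pi$ commute with $\chi_a$. They also commute with $R_a$, since $s_a$ fixes the limiting parameter modulo $\Z^n$.
\end{proof}

Let $B(R)$ be the closed ball of radius $R$ about $o$. Let $M$ be the space of finitely supported functions on $\cV$, and $M(R)$ the subspace of those supported in $B(R)$, with the $\ell^2$ norm.

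By a \emph{path} we mean a polygonal path in parameter space that consists of regular and simple points and has regular vertices. We allow one exception: the end point $\omega'$ may be a simple point with rational frequency. In that case $F_{\omega'}$ denotes the limit along the path. Since there are countably many critical hyperplanes, the segment from a regular point to almost any point of $\R\times\R^n$, or of a hyperplane $\{\alpha=r\}$, is a path.

\begin{prop}\label{p.Q}
For each path from $\omega$ to $\omega'$ there is a linear bijection $Q$ of $M$ such that
$$
QF_\omega=F_{\omega'}Q
$$
for every admissible family $F$ defined along the path. The map $Q$ preserves each $M(R)$ and is unipotent on it. If the path has $L$ crossings with hyperplanes $\{\Theta_a=\ell\}$ for which $a$ meets $B(R)$, then $\|Q^{\pm1}|_{M(R)}\|\le(1+\lambda)^L$. Finally, $Q$ depends only on the walls $a$ associated with the crossings, and on the order and direction of the crossings.
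\end{prop}

\begin{proof}
Define
$$
Q_a=\begin{cases}R_aT_a=1+\mu R_a\chi_a & \text{if } a(o)<0,\\ R_a(T_a-\mu)=1-\mu R_a(1-\chi_a) & \text{if } a(o)>0.\end{cases}
$$
By (A3) and \eqref{e.mirror}, $Q_aF^+=F^-Q_a$. The map $Q_a-1$ annihilates $\delta_x$ if $x$ and $o$ are on the same side of $a$. Otherwise it sends $\delta_x$ to $\pm\lambda\delta_{s_ax}$, and then $|s_ax-o|<|x-o|$. Thus $Q_a^{\pm1}$ preserve $M(R)$, have norm at most $1+\lambda$, and are unitriangular with respect to the distance from $o$. They act trivially on $M(R)$ unless $a$ meets $B(R)$.

Let $Q$ be the ordered product of the factors $Q_a^{\pm1}$ over all crossings, the sign being given by the direction of the crossing. On each $M(R)$ this is a finite product. If $F$ has range $\rho$, then $F|_{M(R)}$ changes only finitely often along the path by (A2), and never at a rational frequency by (A4). Now apply $Q_aF^+=F^-Q_a$ at these crossings and at the finitely many others for which $a$ meets $B(R+\rho)$. This gives the intertwining relation on $M(R)$.
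\end{proof}

\section{The Integrals of Motion}\label{s.integrals}

In this section we construct many admissible families and prove Theorem~\ref{t.integrable}.

For regular $\omega$ and a vertex $x\in\frac1n\Z^n$, consider the planar point set
$$
\cC_\omega(x)=\bigcup_{j=1}^n(z_j+\Lambda),\qquad z_j=(x_j,\theta_j),\qquad\Lambda=\{(m,\ell-m\alpha):m,\ell\in\Z\}.
$$
The points of $z_j+\Lambda$ are said to have \emph{label} $j$. We call the two coordinates of a point its \emph{column} and its \emph{height}. All points have different heights. In each column in $\frac1n\Z$ the points have the same label, and their heights form a coset of $\Z$. Note that $\cC_{g\omega}(gx)=\cC_\omega(x)$ up to relabeling.

\begin{defi}
A \emph{move} from $x$ is a bijection $\sigma$ of $\cC_\omega(x)$ that commutes with $\Lambda$, such that for each $z$ either $\sigma z=z$ or both coordinates of $\sigma z-z$ are positive. It has \emph{class} $v=(q,p)\in\Z^2$ if
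$$
\sum_{j=1}^n(\sigma z_j-z_j)=(q,p-q\alpha).
$$
It \emph{ends} at the vertex $x'$ for which $x_j'$ is the column of $\sigma z_j$.

Whenever $\sigma z\ne z$, join $z$ to $\sigma z$ by a horizontal segment followed by a vertical one. A \emph{crossing} is a pair of a horizontal and a vertical segment whose interiors meet. The \emph{weight} of $\sigma$ is $\mu^k\kappa^l$, where $k$ is the number of labels that move and $l$ is the number of crossings modulo $\Lambda$. We let $Z_v(x,x')$ be the total weight of the moves of class $v$ from $x$ to $x'$.
\end{defi}

We have $Z_0=1$, and for $v\ne0$ we have $Z_v=0$ unless $q>0$ and $\alpha<p/q$.

\begin{exam}
Let $d=1$. For $0<\alpha<1$ one finds $Z_{(1,1)}=\mu(H-\lambda)$, and for $0<\alpha<\frac12$ one finds $Z_{(2,1)}=\mu(H(H-\lambda)-2)$. Up to the factor $\mu$, these are the transfer matrix traces of the words $1$ and $01$, evaluated at $H$.
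\end{exam}

\begin{lemma}\label{l.Z}
Each $Z_v$ satisfies {\rm (A1)}, {\rm (A2)} and {\rm (A3)}. Its range is at most $q$.
\end{lemma}

\begin{proof}
The vector $x'-x$ has non-negative entries with sum $q$, which gives (A1). The moves from $x$ and their weights are determined by the signs of height differences between points in finitely many columns. These differences have the form $\Theta_a-\ell$ or $\ell-m\alpha$, with finitely many $a$ and $m$. This gives (A2).

For (A3), let $a(x)=x_i-x_j-m$, and let $\omega$ approach a simple point of $\{\Theta_a=\ell\}$ from the side $\Theta_a>\ell$. Then $z_i$ is slightly higher than $z_j+(m,\ell-m\alpha)$. We call these two points \emph{the pair}. Apart from the pair and its translates, distinct points have distinct limiting heights. Call $x$ \emph{ascending} if $a(x)>0$, that is, if the higher point of the pair is on the right, and \emph{descending} otherwise. The reflection $s_a$ exchanges the columns of the two points. On each orbit $\{x,s_ax\}$, ordered as (ascending, descending), $T_a$ is the matrix
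$$
T=\begin{pmatrix}\mu&1\\1&0\end{pmatrix}.
$$

Fix two orbits $\{x,s_ax\}$ and $\{x',s_ax'\}$. Let $c<e$ be the columns of the pair at the start of a move, and $c'<e'$ those at the end. We may assume $c\le c'$ and $e\le e'$, as otherwise there are no moves. Fix also the limiting length of the vertical segments in each column, with the value $0$ if there are none. For each of the four choices of start and end, at most one move has these data. It suffices to show that the resulting $2\times2$ matrix of weights commutes with $T$.

The horizontal segments of the other labels contribute the same factor for all four choices. So do the crossings of the horizontal segments of the pair in columns other than $c,e,c',e'$. Indeed, the number of these segments that pass over such a column does not depend on the choice, and a vertical segment there meets both heights of the pair or neither. It remains to consider three cases.

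Case 1: $c'<e$. The points of the pair must go from $c$ to $c'$ and from $e$ to $e'$. The order is preserved, and it affects neither the existence of the move nor its weight. The matrix is scalar.

Case 2: $c'>e$. Both points move, and if one of the four choices occurs, then all do. The horizontal segment that starts in column $c$ crosses the vertical segment that ends at the point of the pair in column $e$ exactly when the start is ascending. The horizontal segment that ends in column $e'$ crosses the vertical segment that leaves the corner in column $c'$ exactly when the end is ascending. The other crossings do not depend on the choice. By \eqref{e.kappa}, the matrix is a multiple of
$$
\begin{pmatrix}\kappa^2&\kappa\\ \kappa&1\end{pmatrix}=1+\kappa T .
$$

Case 3: $c'=e$. The limiting length $L$ in column $e$ is an integer. If $L\ge1$, the points go from $c$ to $e$ and from $e$ to $e'$, in either order, and the matrix is scalar. If $L=0$, there are two possibilities. The point in column $e$ may stay while the other goes from $c$ to $e'$. This reverses the order and is possible for both starts. Or the points go from $c$ to $e$ and from $e$ to $e'$, with a short vertical segment between them. This segment has to point upward, so that start and end are ascending, and there is one more factor $\mu$. In neither possibility do the horizontal segments of the pair have a crossing in column $e$. The matrix is a multiple of $T$.
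\end{proof}

The families $Z_v$ may jump at rational frequencies, but the algebra they generate does not. Let $[S_ju](x)=u(x+e_j)$, so that $S_1\cdots S_n=1$, and write $S^q=(S_1^q,\dots,S_n^q)$. Define symmetric polynomials $\mathsf g_k$ by
$$
\sum_{k\ge0}\mathsf g_k(y)t^k=\prod_{j=1}^n\frac{1-\kappa^{-1}y_jt}{1-\kappa y_jt}
=\exp\Big(\sum_{r\ge1}\frac{\kappa^r-\kappa^{-r}}r\,t^r\sum_jy_j^r\Big).
$$
Since $\kappa^r\ne\kappa^{-r}$, they generate the algebra of real symmetric polynomials.

\begin{lemma}\label{l.jump}
Let $p_0/q_0$ be in lowest terms and $v_0=(q_0,p_0)$. At a simple point of $\{\alpha=p_0/q_0\}$, denote the limits from smaller and larger $\alpha$ by $Z_v^<$ and $Z_v^>$. Then, with $\Delta=q_0p-p_0q$,
\begin{equation}\label{e.jump}
Z_v^<=\sum_{k\ge0}\kappa^{k\Delta}\,Z^>_{v-kv_0}\,\mathsf g_k(S^{q_0}).
\end{equation}
In particular, $Z^<_{kv_0}=\mathsf g_k(S^{q_0})$.
\end{lemma}

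\begin{proof}
The lattice vector $b=(q_0,p_0-q_0\alpha)$ becomes horizontal in the limit. It points slightly upward on the side $<$ and slightly downward on the side $>$. As the limit point is simple, two points have the same limiting height only if they differ by a multiple of $b$.

Modulo $\Lambda$, the limiting heights form a circle of length $1/q_0$. The vertical segments of a move of class $v$ project to closed monotone curves in this circle, of total length $\Delta/q_0$. Hence a generic horizontal line meets $\Delta$ vertical segments per period $q_0$.

In a given move, call the label $j$ \emph{flat} if $\sigma z_j=z_j+kb$ for some $k\ge0$. Otherwise the limiting height of $\sigma z_j-z_j$ is positive, and we write its horizontal component as $D+kq_0$ with $0<D\le q_0$ and $k\ge0$. Replacing each $\sigma z_j$ by $\sigma z_j-kb$, with $k=k_j$, gives a \emph{reduced} move, which exists on both sides and has the same weight on both. Conversely, given a reduced move, the $k_j$ can be chosen independently. The only restriction is that $k_j=0$ for flat labels on the side $>$. The choice of $k_j$ shifts the end of the move by $k_jq_0e_j$. It does not change the limiting vertical segments of positive length, so it affects only the factor of the weight that comes from the horizontal segment of label $j$. We compute this factor, writing $y_j=\kappa^\Delta tS_j^{q_0}$.

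Suppose that $j$ is not flat. Of the $\Delta$ vertical segments per period just below the limiting height of $z_j$, one ends at that height and $\Delta-1$ pass through it. The latter give $k(\Delta-1)$ additional crossings. On the side $<$ there are $2k$ more. They come from the vertical segments that end at $z_j+b,\dots,z_j+kb$, and from the translates by $-b,\dots,-kb$ of the vertical segment that leaves the corner between $z_j$ and $\sigma z_j$. On the side $>$ these segments miss the horizontal segment. Summing over $k$ with the factor $(tS_j^{q_0})^k$, we obtain $(1-\kappa y_j)^{-1}$ on the side $<$ and $(1-\kappa^{-1}y_j)^{-1}$ on the side $>$.

Suppose that $j$ is flat. The side $>$ gives $1$. On the side $<$, a value $k\ge1$ produces a factor $\mu$, $k\Delta$ crossings with vertical segments of other labels, and $k-1$ crossings with the short vertical segments of label $j$. The sum is
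$$
1+\frac{\mu y_j}{1-\kappa y_j}=\frac{1-\kappa^{-1}y_j}{1-\kappa y_j}.
$$

In both cases the ratio of the two sides is $(1-\kappa^{-1}y_j)/(1-\kappa y_j)$. Multiplying over $j$ and summing over reduced moves gives \eqref{e.jump}. The last claim follows since $Z^>_{kv_0}=0$ for $k\ne0$.
\end{proof}

\begin{prop}\label{p.G}
Let $p/q$ be in lowest terms, and let $f$ be a real symmetric polynomial of degree $D$. There is an admissible family $G_f$ on $\{\alpha<p/q\}$, of range at most $Dq$, whose limit at every simple point of $\{\alpha=p/q\}$ is $f(S^q)$. For any path from $\omega$ to such a point within $\{\alpha\le p/q\}$,
\begin{equation}\label{e.conj}
G_{f,\omega}=Q^{-1}f(S^q)Q .
\end{equation}
The map $f\mapsto G_f$ is an algebra homomorphism, and $G_f$ commutes with every family that is admissible on $\{\alpha<p/q\}$.
\end{prop}

\begin{proof}
Assign to $Z_{(q',p')}$ the degree $q'$. Express $f$ as a polynomial in the $\mathsf g_k$, and replace $\mathsf g_k$ by $Z_{(kq,kp)}$. The result has degree at most $Dq$ and, by Lemma~\ref{l.jump}, the required limit. We use it as the definition of $G_f$ for $\alpha$ just below $p/q$.

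Now decrease $\alpha$. By \eqref{e.jump}, a non-commutative polynomial of degree at most $Dq$ in the $Z_v$ can jump only at fractions $p_0/q_0$ with $q_0\le Dq$, and these form a discrete set. At such a fraction,
$$
Z_v^>=Z_v^<-\sum_{k\ge1}\kappa^{k\Delta}Z^>_{v-kv_0}Z^<_{kv_0}.
$$
By induction on the degree, $Z_v^>$ is a polynomial of the same degree in the $Z^<_{v'}$, with coefficients that do not depend on $\theta$. We make this substitution and use the new polynomial as the definition of $G_f$ on the next interval. Then (A4) holds by construction, and (A1)--(A3) follow from Lemma~\ref{l.Z}.

Proposition~\ref{p.Q} gives \eqref{e.conj}, and hence the homomorphism property. If $F$ is admissible, then by equivariance
$$
F_{(\alpha,\theta)}(x+qe_j,y+qe_j)=F_{(\alpha,\theta-(p-q\alpha)e_j)}(x,y).
$$
So the limit of $F$ at a simple point of $\{\alpha=p/q\}$ commutes with each $S_j^q$. Conjugating by $Q$ shows that $F_\omega$ commutes with $G_{f,\omega}$.
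\end{proof}

In particular, at a fixed regular $\omega$, the operator $H$, the operators $G_f$ for all fractions $p/q>\alpha$, and their transposes commute with each other.

\begin{proof}[Proof of Theorem~\ref{t.integrable}]
Take $p/q=1/1$ and $K_r=G_{\mathsf e_r}$, where $\mathsf e_r$ is the $r$-th elementary symmetric polynomial. By (A1) and (A2), the entries of $K_r$ take finitely many values, so $K_r$ is bounded. The admissible families $K_r^*$ and $K_{n-r}$ have the same limit at $\alpha=1$, and hence they coincide by Proposition~\ref{p.Q}.

The group $\Z^n/\Z(1,\dots,1)$ acts freely on $\cV$ with $d!$ orbits. So $M$ is a free module of rank $d!$ over $\C[S_1,\dots,S_n]/(\mathsf e_n-1)$. This ring is in turn free of rank $n!$ over $\C[\mathsf e_1,\dots,\mathsf e_d]$. By \eqref{e.conj}, $M$ is free of rank $d!\,n!$ over the polynomial ring $\C[K_1,\dots,K_d]$. The solution space in the theorem is the dual of $M/\sum_r(K_{n-r}-\xi_r)M$, and so it has dimension $d!\,n!$.
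\end{proof}

\section{A Conjugate Operator and the Density of States}\label{s.dos}

In this section we prove Theorem~\ref{t.holder}. From now on, $\alpha$ is fixed and of bounded type, phases are regular, and families are indexed by $\theta$.

By a \emph{scale} we mean the denominator $q\ge2$ of a convergent $p/q>\alpha$, and we write $\varepsilon=p-q\alpha$. We use the following standard facts.
\begin{itemize}
\item[(B1)] $c/q\le\varepsilon<1/q$, and $\|m\alpha\|>\varepsilon$ for $0<|m|<q$.
\item[(B2)] $\|m\alpha\|\ge c/|m|$ for $m\ne0$, and any $r$ consecutive multiples of $\alpha$ are $C/r$-dense modulo $1$.
\item[(B3)] The ratio of two consecutive scales lies between $2$ and $C$.
\end{itemize}
If $F$ is equivariant and has range $\rho\ge1$, then cutting $\cV$ into pieces of diameter at most $\rho$ along a cubic grid shows that
\begin{equation}\label{e.local}
\sup_\theta\|F_\theta\|\le C\sup_\theta\|F_\theta|_{M(\rho)}\| .
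\end{equation}

\begin{lemma}\label{l.bounded}
For every scale $q$ and every $\theta$, the map $Q$ in \eqref{e.conj} can be chosen so that $\|Q^{\pm1}|_{M(Kq)}\|\le C_K$ for all $K\ge1$. Consequently, $\|G_f\|\le C_f$, uniformly in $q$ and $\theta$.
\end{lemma}

\begin{proof}
Use a segment from $(\alpha,\theta)$ to $(p/q,\theta')$ with $|\theta'-\theta|\le\varepsilon$. A wall that meets $B(Kq)$ has $|m|\le CKq$, and so $\Theta_a$ varies by at most $CK\varepsilon$ along the segment. For fixed $i,j$ and $q$ consecutive values of $m$, the numbers $\Theta_a-\ell$, $\ell\in\Z$, are $\varepsilon$-separated at the initial point by (B1). Hence at most $CK$ of them change sign. Altogether there are at most $CK^2$ relevant crossings, and Proposition~\ref{p.Q} gives the first claim. The second follows from \eqref{e.conj} and \eqref{e.local}.
\end{proof}

The next statement is an exact commutator identity in the spirit of Mourre \cite{Mou}. The conjugate operator is not symmetric, and it grows polynomially.

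\begin{prop}\label{p.A}
There are $\gamma>0$ and linear maps $A_\theta:M\to M$, preserving each $M(R)$, such that $A_\theta\delta_o=0$ and
$$
[A_\theta,H_\theta]=-\lambda,\qquad\|A_\theta|_{M(R)}\|\le CR^\gamma\quad(R\ge1).
$$
\end{prop}

\begin{proof}
Join $(\alpha,\theta)$ to $(\alpha-1,\theta)$ by a path with two segments and length at most $2$, and let $P$ be the map given by Proposition~\ref{p.Q}. Since $P$ is unipotent on each $M(R)$, we may define $A=A_\theta=\log P$ by the power series. Clearly $A\delta_o=0$. The quantity
$$
\cA(R)=\sup_\theta\|A_\theta|_{M(R)}\|
$$
is finite, because the number of relevant crossings is bounded in terms of $R$.

Translating the path by an integer in the $\alpha$ direction changes each $\Theta_a$ by an integer, and therefore yields the same $P$. Thus every admissible family defined along these paths obeys
\begin{equation}\label{e.flow}
F_{(\alpha-k,\theta)}=e^{kA}F_{(\alpha,\theta)}e^{-kA},\qquad k=0,1,2,\dots
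\end{equation}
We take the middle vertex of the path to have frequency in $(\alpha-1,\alpha)$, so that this applies to $H$ and to all $G_f$. The entries on the right of \eqref{e.flow} are polynomials in $k$, with derivative $[A,F]$ at $k=0$. Lemma~\ref{l.H} now gives $[A,H]=-\lambda$. Moreover, the action of $W$ on $\T^n$ is the same at all frequencies $\alpha-k$. So for every $k$, the left side of \eqref{e.flow} is an equivariant family with the range of $F$. It follows that $[A,F]$ is equivariant and has the range of $F$.

Let $q$ be a scale. We apply the last observation to $G_{\mathsf e_r}$, which has range at most $nq$. By \eqref{e.local} and Lemma~\ref{l.bounded}, $\|[A,G_{\mathsf e_r}]\|\le C\cA(2nq)$. The Leibniz rule gives
\begin{equation}\label{e.AG}
\|[A,G_f]\|\le C_f\,\cA(2nq)
\end{equation}
for every symmetric polynomial $f$.

Put $K_0=2n^2$, and let $K\ge K_0$ and $\varphi\in M(Kq)$. Take $Q$ from Lemma~\ref{l.bounded}. We can write
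$$
Q\varphi=\sum_\nu S_1^{q\nu_1}\cdots S_n^{q\nu_n}\psi_\nu,\qquad\psi_\nu\in M(nq),\quad\|\psi_\nu\|\le C_K\|\varphi\|,
$$
where $\nu$ runs over a finite subset of $\Z_{\ge0}^n$ that depends only on $K$. Each variable is a root of a monic polynomial of degree $n$ with symmetric coefficients. Hence every monomial is a combination, with symmetric coefficients, of monomials whose exponents are at most $d$. Using this and \eqref{e.conj}, we obtain
$$
\varphi=\sum_{l=1}^{L}G_{f_l}\varphi_l,\qquad\varphi_l\in M(K_0q),\quad\|\varphi_l\|\le C_K\|\varphi\|,
$$
where $L$ and the polynomials $f_l$ depend only on $K$. Since
$$
A\varphi=\sum_l\big([A,G_{f_l}]\varphi_l+G_{f_l}A\varphi_l\big),
$$
it follows from \eqref{e.AG} that $\cA(Kq)\le C_K\cA(K_0q)$. By (B3) we can fix $K$ so that $Kq\ge K_0q'$ for all consecutive scales $q<q'$. Iterating the inequality yields $\cA(R)\le CR^\gamma$.
\end{proof}

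\begin{proof}[Proof of Theorem~\ref{t.holder}]
(a) For $\varphi\in M(R)$ and $E\in\R$,
$$
\lambda\|\varphi\|^2=|\langle\varphi,A(H-E)\varphi\rangle-\langle(H-E)\varphi,A\varphi\rangle|\le CR^\gamma\|\varphi\|\,\|(H-E)\varphi\| .
$$
By equivariance, there is $c_1>0$ such that
\begin{equation}\label{e.quasimode}
\|(H-E)\varphi\|\ge c_1R^{-\gamma}\|\varphi\|
\end{equation}
for all $\varphi$ supported in any cube of side $R\ge1$.

We conclude by counting dimensions, as in \cite{BK,DS}. Let $I$ be the open interval with center $E$ and radius $c_1R^{-\gamma}$. At most $CR^{d-1}$ vertices of the cube have a neighbor outside it. If the restriction of $H$ to the cube had more eigenvalues in $I$ than this, some non-zero combination of the eigenfunctions would vanish at all these vertices. It would then violate \eqref{e.quasimode}.

Now partition a large box into cubes of side $R$. Removing the edges between the cubes is a perturbation whose rank is at most $C/R$ times the volume. So the proportion of the eigenvalues of the box that lie in $I$ is at most $C/R$. The phase-averaged eigenvalue distributions of the boxes converge weakly to $dN$, as one sees by comparing moments. Hence $dN(I)\le C/R$, which is the claim with $s=1/\gamma$.

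(b) Decomposing into dyadic shells gives $\|A\varphi\|\le C\|(1+|X|)^{\gamma+1}\varphi\|$. Thus $A$ extends to the corresponding weighted space, in which the power series of $e^{-itH}\delta_o$ converges. From $AH^k\delta_o=-k\lambda H^{k-1}\delta_o$ we get $Ae^{-itH}\delta_o=i\lambda te^{-itH}\delta_o$. Therefore
$$
\lambda^2t^2\le C\big(1+\langle|X|^{2\gamma+2}\rangle(t)\big)
$$
for all $t$, and $\alpha_u^-\ge\beta^-(2\gamma+2)\ge1/(\gamma+1)$.
\end{proof}

\section{The First Integral of Motion at a Given Scale}\label{s.scale}

Let $q$ be a scale and put $Z=Z_{(q,p)}$. By (B1), the interval $(\alpha,p/q)$ contains no fraction with denominator at most $q$. So the construction in Proposition~\ref{p.G} gives $Z=G_{\mathsf g_1}$. In particular, $\|Z\|\le C$, and $H$ and the operators $Z,Z^*$ of all scales commute with each other. In this section, all moves have class $(q,p)$.

\begin{lemma}\label{l.moves}
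{\rm (a)} A move is determined by its start and its end, and it has no crossings. At most $C$ moves start or end at any vertex.

{\rm (b)} Let $1\le r<q/2$, and suppose that $\|\Theta_a\|>\varepsilon$ for all walls within distance $2r$ of $x$. Then the ends of two distinct moves from $x$ are more than $2r$ apart. The same is true of the starts of two distinct moves that end at $x$.
\end{lemma}

\begin{proof}
(a) The vertical segments have length at most $\varepsilon<1$, so they are determined by the start and the end. By (B1), the only vectors of $\Lambda$ in the box $[0,q]\times[0,\varepsilon]$ are $0$ and $(q,\varepsilon)$. Each cycle of moving labels contributes a non-zero lattice vector in this box, so there is exactly one cycle. The segments thus form the $\Lambda$-translates of one monotone staircase with period $(q,\varepsilon)$. A crossing would give two points of the staircase that differ by a vector in $\Lambda\setminus\Z(q,\varepsilon)$. After adding a multiple of the period, this vector would lie in the box, which is impossible.

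For a move from $x$, the $j$-th coordinate of the end is the column of a point of $\cC(x)$ in $z_j+[0,q]\times[0,\varepsilon]$. For a move that ends at $x$, the $j$-th coordinate of the start is the column of a point of $\cC(x)$ in $z_j-[0,q]\times[0,\varepsilon]$. Indeed, $\cC(x)$ then consists of the fixed points and the corners of the move. Each of these boxes contains at most two points of each label.

(b) By the assumption and (B1), two distinct points of $\cC(x)$ whose heights differ by at most $\varepsilon$ have columns more than $2r$ apart. So the two ends, or the two starts, differ by more than $2r$ in some coordinate. Since their coordinate sums agree, the claim follows.
\end{proof}

Consider a move from $o$, and write $\sigma z_j=z_{w(j)}+(m_j,\ell_j-m_j\alpha)$. Let $h_j\in[0,\varepsilon]$ be the height of $\sigma z_j-z_j$. Define $g\in W$ by $(gx)_j=x_{w(j)}+m_j$. The move ends at $go$, and the phase $\theta'=g^{-1}\theta$ satisfies
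\begin{equation}\label{e.thetaprime}
\theta'_{w(j)}=\theta_{w(j)}-h_j \pmod 1 .
\end{equation}
So in passing from $\theta$ to $\theta'$, each $\Theta_a$ changes by at most $\varepsilon$. Let
$$
\Omega(q,r)=\{\theta:\|\Theta_a\|>2\varepsilon\text{ for all walls that meet }B(3r)\}.
$$
The complement of this set has measure at most $Cr/q$.

\begin{lemma}\label{l.comm}
Let $1\le r<q/2$ and $\theta\in\Omega(q,r)$. Let $g$ come from a move from $o$ in which $k$ labels move. Then for every matrix $F$ and every vertex $y\in B(r)$,
\begin{equation}\label{e.comm}
\begin{split}
[Z,F](o,gy)={}&\mu^k\big(F(go,gy)-F(o,y)\big)\\
&+\sum_{r<|z-gy|\le3q}Z(o,z)F(z,gy)-\sum_{r<|z-o|\le3q}F(o,z)Z(z,gy).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The data $w,m_j,\ell_j$ also define a move from $y$ to $gy$. Indeed, heights do not depend on the vertex. If $w(j)\ne j$, the horizontal displacement $x_{w(j)}+m_j-x_j$ equals $a(x)$ for a wall with $\|\Theta_a\|\le\varepsilon$. This wall misses $B(3r)$, and so $a(y)>0$. Hence $Z(o,go)=Z(y,gy)=\mu^k$.

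Lemma~\ref{l.moves}(b) applies at $o$. It also applies at $gy$, by \eqref{e.thetaprime} and because $(\theta,gy)=g(\theta',y)$. Therefore $Z(o,z)\ne0$ and $z\ne go$ imply $|z-go|>2r$, while $Z(z,gy)\ne0$ and $z\ne y$ imply $|z-y|>2r$. As $Z$ has range $q$, expanding the two matrix products gives \eqref{e.comm}.
\end{proof}

We will also use the mass transport identity
\begin{equation}\label{e.mtp}
\int\sum_yf_\theta(o,y)\,d\theta=\int\sum_yf_\theta(y,o)\,d\theta
\end{equation}
for non-negative or integrable equivariant $f$. It follows by summing $f_\theta(o,go)=f_{g^{-1}\theta}(g^{-1}o,o)$ over the simply transitive subgroup of $W$, which preserves Haar measure on $\T^n$.

\section{Continuous Spectrum and Lower Bounds for the Transport Exponents}\label{s.lower}

In this section we prove the first half of Theorem~\ref{t.main}. The idea is that commutation with $Z$ forces the part of the wave packet that stays near $o$ to depend only weakly on the phase. That part is then concentrated on few modes in space and phase together, which is incompatible with Theorem~\ref{t.holder}(a).

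We need the following standard consequence of a theorem of Strichartz; see \cite[Section~3]{Last}. Let $\mathbf H$ be self-adjoint, and suppose that the spectral measure of a unit vector $\psi$ gives mass at most $C|I|^s$ to every interval $I$, where $0<s<1$. Then, uniformly in unit vectors $\varphi$,
\begin{equation}\label{e.last}
\big\langle|\langle\varphi,e^{-it\mathbf H}\psi\rangle|^2\big\rangle(T)\le C'T^{-s}.
\end{equation}

\begin{prop}\label{p.escape}
There is $\eta>0$ such that for all large $T$,
$$
\int\Big\langle\sum_{y\in B(T^\eta)}|\langle\delta_y,e^{-itH_\theta}\delta_o\rangle|^2\Big\rangle(T)\,d\theta\le C\,\frac{\log\log T}{\log T}.
$$
\end{prop}

\begin{proof}
Let $U_\theta=e^{-itH_\theta}$, which is a symmetric matrix, and $u_t(\theta,y)=U_\theta(o,y)$. Denote the Fourier coefficients of $u_t$ in $\theta$ by $\hat u_t(\nu,y)$, $\nu\in\Z^n$. In $L^2(\T^n\times\cV)$, the vector $u_t$ is the evolution of $u_0$ under the direct integral of the $H_\theta$, and the spectral measure of $u_0$ is $dN$. By Theorem~\ref{t.holder}(a) and \eqref{e.last}, there is $s\in(0,1)$ with
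\begin{equation}\label{e.mode}
\langle|\hat u_t(\nu,y)|^2\rangle(T)\le CT^{-s}\qquad\text{for all }\nu,y .
\end{equation}
Put $\eta=s/(8n)$, $r=T^\eta$, and $\delta=1/\log T$. Let $q_1<\dots<q_L$ be the scales in $[r/\delta,T^4]$, with corresponding numbers $\varepsilon_k$. By (B3), $L$ is comparable to $\log T$.

\smallskip
\emph{Step 1: dependence on the phase.} Fix $k$ and $i$. There is always a move in which only the label $i$ moves, namely by $(q_k,\varepsilon_k)$. Its element $g$ is the translation by $q_ke_i$, and so $U_\theta(go,gy)=u_t(\theta-\varepsilon_ke_i,y)$. Apply Lemma~\ref{l.comm} with the radius $\delta q_k\ge r$ and $F=U_\theta$. The left side of \eqref{e.comm} vanishes. Set
$$
m_k(\theta,z)=\sum_{\delta q_k<|z'-z|\le3q_k}|U_\theta(z,z')|^2 .
$$
The rows and columns of $Z$ have boundedly many non-zero entries, which are bounded. Hence, for $\theta\in\Omega(q_k,\delta q_k)$,
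$$
\sum_{y\in B(r)}|u_t(\theta-\varepsilon_ke_i,y)-u_t(\theta,y)|^2\le Cm_k(\theta,o)+C\sum_{z:\,Z(o,z)\ne0}m_k(\theta,z).
$$
For the remaining $\theta$, which have measure at most $C\delta$, the left side is at most $4$. By \eqref{e.mtp}, the integral of the right side is at most $C\int m_k(\theta,o)\,d\theta$. Each vertex belongs to at most $C\log(1/\delta)$ of the annuli, so that $\sum_km_k(\theta,o)\le C\log(1/\delta)$. Summing over $k$ and $i$ and using Parseval's identity, we obtain for all $t$
\begin{equation}\label{e.frame}
\sum_{y\in B(r)}\sum_\nu|\hat u_t(\nu,y)|^2\sum_{i=1}^n\sum_{k=1}^L\|\nu_i\varepsilon_k\|^2\le C\big(L\delta+\log\tfrac1\delta\big)\le C\log\log T .
\end{equation}

\smallskip
\emph{Step 2: exceptional modes.} We use the Erd\H os--Kahane counting argument; compare \cite{PSS}. Let $b$ be an upper bound for the ratios $\varepsilon_{k-1}/\varepsilon_k$, and put $c_1=1/(2+2b)$. Call an integer $m$ with $|m|\le T^3$ \emph{exceptional} if $\|m\varepsilon_k\|\ge c_1$ for at most $c_2L$ indices $k$, where $c_2>0$ is a small constant.

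Let $N_k$ be the integer nearest to $m\varepsilon_k$. Then $N_L=0$ for large $T$, and
$$
\Big|N_{k-1}-\frac{\varepsilon_{k-1}}{\varepsilon_k}N_k\Big|\le\|m\varepsilon_{k-1}\|+b\|m\varepsilon_k\| .
$$
So $N_k$ determines $N_{k-1}$ if both norms are less than $c_1$, and it always leaves at most $b+2$ possibilities. The exceptional integers therefore produce at most $\sum_{l\le2c_2L}\binom Ll(b+2)^l$ sequences $(N_k)$. We fix $c_2$ so small that this is at most $T^\eta$. Given $N_1$, there are at most $1+1/\varepsilon_1\le T^{2\eta}$ choices of $m$. Thus there are at most $T^{3\eta}$ exceptional integers.

It follows that at most $T^{4n\eta}=T^{s/2}$ pairs $(\nu,y)$ have $y\in B(r)$ and all $\nu_i$ exceptional. By \eqref{e.mode}, their total time-averaged mass is at most $CT^{-s/2}$. For every other $\nu$ with $\max_i|\nu_i|\le T^3$, the inner double sum in \eqref{e.frame} is at least $c_1^2c_2L$. These modes carry mass at most $C\log\log T/\log T$ in $B(r)$.

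\smallskip
\emph{Step 3: high modes.} Times $t>T^2$ have total weight $e^{-2T}$ in the time average. For $t\le T^2$, the vector $u_t(\theta,\cdot)$ differs by at most $e^{-T}$ from its Taylor polynomial in $t$ of degree $CT^2$. That polynomial depends on $\theta$ only through $\lfloor\Theta_a\rfloor$ for at most $CT^2$ walls. Hence
$$
\int\|u_t(\theta+he_i,\cdot)-u_t(\theta,\cdot)\|^2\,d\theta\le C/T\qquad\text{for }|h|\le T^{-3}.
$$
Averaging over these $h$ shows that the modes with $|\nu_i|>T^3$ carry mass at most $C/T$. Together with Step~2, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, continuity of the spectrum and lower bound]
Let $T_j=e^{j^2}$. The bounds in Proposition~\ref{p.escape} are summable along this sequence. So for almost every $\theta$, the time-averaged probability of $B(T_j^\eta)$ at time $T_j$ tends to zero.

In particular, the time-averaged return probability to $o$ tends to zero along $T_j$. By Wiener's theorem, the spectral measure of $\delta_o$ has no atoms. By equivariance, the same holds for every $\delta_x$ and almost every $\theta$, and so $H_\theta$ has no eigenvalues.

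Moreover, for large $j$ and $T_j\le T\le T_{j+1}$,
$$
\langle\langle|X|^p\rangle\rangle(T)\ge\frac{T_j}T\,\langle\langle|X|^p\rangle\rangle(T_j)\ge\frac{T_j}{2T_{j+1}}\,T_j^{\eta p}.
$$
Since $\log T_{j+1}/\log T_j\to1$, we get $\tilde\beta^-(p)\ge\eta$ for every $p>0$.
\end{proof}

\section{Upper Bounds for the Transport Exponents}\label{s.upper}

In this section we complete the proof of Theorem~\ref{t.main}. We show that each scale removes a fixed proportion of the current. The Hilbert space in which this takes place is the usual one for covariant observables; compare \cite{SB} and, for a recent application, \cite{LY}.

A \emph{vector family} is a measurable family of matrices $Y_\theta$, $\theta\in\T^n$, with entries in $\E\otimes\C$, such that
$$
Y_{g\theta}(gx,gy)=\bar g\,Y_\theta(x,y),\qquad\|Y\|_2^2:=\int\sum_y|Y_\theta(o,y)|^2\,d\theta<\infty .
$$
By \eqref{e.mtp}, the norm and the inner product can equally be computed from the column of $o$. Consequently, left and right multiplication by a uniformly bounded equivariant family $F$ have norm at most $\sup_\theta\|F_\theta\|$, and their adjoints are the multiplications by $F^*$. Examples of vector families are $[Z,X]$ and the current $J=[H,X]$.

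We say that a scalar or vector family has \emph{radius} $r$ if it has range $r$ and its row at $o$ depends only on the integers $\lfloor\Theta_a\rfloor$ for the walls that meet $B(r)$. Radii add under multiplication, and $Z$ and $Z^*$ have radius $Cq$.

\begin{lemma}\label{l.gap}
There are $K,c>0$ such that $\|[Z,Y]\|_2\ge c\|Y\|_2$ for every vector family $Y$ of radius $r\ge1$ and every scale $q\ge Kr$.
\end{lemma}

\begin{proof}
Everything depends on $\theta$ only through its class in $\E$. The hyperplanes $\{\Theta_a=\ell\}$, where $a$ meets $B(3r)$, cut this space into convex cells. Fix a cell $\cO$. On it, $Y_\theta(o,\cdot)$ is constant.

By (B2), $\cO$ has diameter at most $C/r$. It has at most $n(n-1)$ facets, and hence boundedly many vertices. At a vertex, the differences $\theta_i-\theta_j$ are prescribed along a spanning tree of $\{1,\dots,n\}$. So each of the functions $\Theta_a-\ell$ under consideration takes there a value $\ell'+m'\alpha$ with $|m'|\le Cr$. By (B2), this value is zero or at least $c/r$ in modulus. Each of these functions has constant sign on $\cO$, and so it has modulus at least $c/r$ at the average of the vertices. Hence there is a ball $\cO'\subset\cO$ of radius $c/r$ on which $\|\Theta_a\|\ge c/r$ for all walls that meet $B(3r)$. In particular, $|\cO'|\ge c|\cO|$. If $K$ is large, then $\cO'\subset\Omega(q,r)$, and for $\theta\in\cO'$ the phase $\theta'$ in \eqref{e.thetaprime} belongs to $\cO$.

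Fix $i\ne j$. Suppose that $z_j+(0,q)\times(0,\varepsilon)$ contains a point $z$ of $\cC(o)$ with label $i$. Then $\sigma z_j=z$ and $\sigma z=z_j+(q,\varepsilon)$ define a move, for which $\bar g$ is the transposition $s_{ij}$. Such a point exists when $\theta_i-\theta_j\in m\alpha+(0,\varepsilon)+\Z$ for one of $q$ consecutive integers $m$. By (B1) and (B2), these intervals are disjoint, have length at least $c/q$, and are $C/q$-dense. So for large $K$, the move exists on a subset of $\cO'$ of measure at least $c|\cO|$.

On this subset we apply Lemma~\ref{l.comm} with $F=Y_\theta$. The two sums in \eqref{e.comm} vanish because $Y$ has range $r$. Also, $Y_\theta(go,gy)=s_{ij}Y_{\theta'}(o,y)=s_{ij}Y_\theta(o,y)$. Therefore
$$
[Z,Y](o,gy)=\mu^2(s_{ij}-1)Y_\theta(o,y),\qquad y\in B(r).
$$
We square, sum over $y$, integrate, and then average over the pairs $i<j$. Since $\sum_{i<j}|(s_{ij}-1)\xi|^2=2n|\xi|^2$ for $\xi\in\E\otimes\C$, we get
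$$
\int_\cO\sum_y|[Z,Y](o,y)|^2\,d\theta\ge c\int_\cO\sum_y|Y_\theta(o,y)|^2\,d\theta .
$$
It remains to sum over the cells modulo $\Z^n$.
\end{proof}

\begin{prop}\label{p.upper}
There is $\beta_0<1$ such that $\int\langle|X|^2\rangle(t)\,d\theta\le Ct^{2\beta_0}$ for all $t\ge1$.
\end{prop}

\begin{proof}
Choose scales $q_0<q_1<\cdots$ with $K_1\le q_k/q_{k-1}\le CK_1$, where $K_1\ge2$ is fixed below. Let $Z_k$ be the operator $Z$ at scale $q_k$. On vector families, define
$$
\cD_kY=[Z_k,Y],\qquad\Phi_k=1-c_0\cD_k^*\cD_k,
$$
where $c_0>0$ is so small that $0\le\Phi_k\le1$ for all $k$. The maps $\cD_k$, $\cD_k^*=[Z_k^*,\cdot\,]$, and $[H,\cdot\,]$ all commute with each other.

Let $J_0=J$ and $J_k=\Phi_kJ_{k-1}$. The radius of $J_k$ is at most $C(q_0+\dots+q_k)\le C_1q_k$, with $C_1$ independent of $K_1$. We take $K_1\ge KC_1$. Then Lemma~\ref{l.gap} gives
$$
\|J_k\|_2^2\le\|J_{k-1}\|_2^2-c_0\|\cD_kJ_{k-1}\|_2^2\le(1-c)\|J_{k-1}\|_2^2 ,
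$$
and hence $\|J_k\|_2\le Cq_k^{-\zeta}$ for some $\zeta>0$.

Since $Z_k$ commutes with $H$, the Jacobi identity gives $\cD_kJ=[H,[Z_k,X]]$. It follows that
$$
J_{k-1}-J_k=\big[H,\;c_0\cD_k^*\Phi_{k-1}\cdots\Phi_1[Z_k,X]\big].
$$
As $\|[Z_k,X]\|_2\le Cq_k$, summation yields $J=J_k+[H,Y_k]$ with $\|Y_k\|_2\le Cq_k$. Thus
$$
e^{itH}Xe^{-itH}-X=i\int_0^te^{i\tau H}J_ke^{-i\tau H}\,d\tau+e^{itH}Y_ke^{-itH}-Y_k .
$$
Because $X\delta_o=0$, the column at $o$ of the left side has squared norm $\langle|X|^2\rangle(t)$. Consequently,
$$
\Big(\int\langle|X|^2\rangle(t)\,d\theta\Big)^{1/2}\le C(tq_k^{-\zeta}+q_k).
$$
Choosing $q_k$ comparable to $t^{1/(1+\zeta)}$ proves the claim with $\beta_0=1/(1+\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, upper bound]
Let $\delta=(1-\beta_0)/2$, $t_j=j^{1/\delta}$, and $f_\theta(t)=\langle|X|^2\rangle(t)^{1/2}$. By Proposition~\ref{p.upper}, the set of $\theta$ with $f_\theta(t_j)>t_j^{1-\delta}$ has measure at most $Cj^{-2}$. The function $f_\theta$ is Lipschitz because $J$ is bounded, and $t_{j+1}-t_j\le Ct_j^{1-\delta}$. By the Borel--Cantelli lemma, almost every $\theta$ satisfies $f_\theta(t)\le C_\theta t^{1-\delta}$ for all $t\ge1$.

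For $p\le2$, Jensen's inequality gives $\beta^+(p)\le1-\delta$. For $p>2$, the Cauchy--Schwarz inequality and the general ballistic bound give
$$
\langle|X|^p\rangle(t)\le f_\theta(t)\,\langle|X|^{2p-2}\rangle(t)^{1/2}\le C_{\theta,p}\,t^{p-\delta}.
$$
In both cases $\beta^+(p)\le1-\delta/(1+p)$. The theorem follows with $c=\min\{\eta,\delta\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adi} F.~Adiceam (ed.), Open problems and conjectures related to the theory of mathematical quasicrystals, arXiv:1604.06280.

\bibitem{Bec} S.~Beckus, The butterflies' effects, arXiv:2605.27150.

\bibitem{BIST} J.~Bellissard, B.~Iochum, E.~Scoppola, D.~Testard, Spectral properties of one-dimensional quasi-crystals, \textit{Comm. Math. Phys.} \textbf{125} (1989), 527--543.

\bibitem{BK} J.~Bourgain, A.~Klein, Bounds on the density of states for Schr\"odinger operators, \textit{Invent. Math.} \textbf{194} (2013), 41--72.

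\bibitem{Cao} J.~Cao, Almost sure frequency independence of the transport exponents of Sturmian Hamiltonians, arXiv:2612.42248.

\bibitem{DEG} D.~Damanik, M.~Embree, A.~Gorodetski, Spectral properties of Schr\"odinger operators arising in the study of quasicrystals, in \textit{Mathematics of Aperiodic Order}, Progr. Math. \textbf{309}, Birkh\"auser, 2015, 307--370.

\bibitem{DG} D.~Damanik, A.~Gorodetski, Spectral transitions for the square Fibonacci Hamiltonian, \textit{J. Spectr. Theory} \textbf{8} (2018), 1487--1507.

\bibitem{DGLQ} D.~Damanik, A.~Gorodetski, Q.-H.~Liu, Y.-H.~Qu, Transport exponents of Sturmian Hamiltonians, \textit{J. Funct. Anal.} \textbf{269} (2015), 1404--1440.

\bibitem{DGS} D.~Damanik, A.~Gorodetski, B.~Solomyak, Absolutely continuous convolutions of singular measures and an application to the square Fibonacci Hamiltonian, \textit{Duke Math. J.} \textbf{164} (2015), 1603--1640.

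\bibitem{DGY} D.~Damanik, A.~Gorodetski, W.~Yessen, The Fibonacci Hamiltonian, \textit{Invent. Math.} \textbf{206} (2016), 629--692.

\bibitem{DKL} D.~Damanik, R.~Killip, D.~Lenz, Uniform spectral properties of one-dimensional quasicrystals, III. $\alpha$-continuity, \textit{Comm. Math. Phys.} \textbf{212} (2000), 191--204.

\bibitem{DKS} D.~Damanik, R.~Killip, B.~Simon, Perturbations of orthogonal polynomials with periodic recursion coefficients, \textit{Ann. of Math.} \textbf{171} (2010), 1931--2010.

\bibitem{DT} D.~Damanik, S.~Tcheremchantsev, Upper bounds in quantum dynamics, \textit{J. Amer. Math. Soc.} \textbf{20} (2007), 799--827.

\bibitem{DS} F.~Delyon, B.~Souillard, Remark on the continuity of the density of states of ergodic finite difference operators, \textit{Comm. Math. Phys.} \textbf{94} (1984), 289--291.

\bibitem{vDE} J.~F.~van Diejen, E.~Emsiz, Discrete harmonic analysis on a Weyl alcove, arXiv:1209.3296.

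\bibitem{EOS} E.~Emsiz, E.~M.~Opdam, J.~V.~Stokman, Periodic integrable systems with delta-potentials, arXiv:math/0503034.

\bibitem{GS} E.~Gutkin, B.~Sutherland, Completely integrable systems and groups generated by reflections, \textit{Proc. Nat. Acad. Sci. USA} \textbf{76} (1979), 6057--6059.

\bibitem{KLS} S.~Klassert, D.~Lenz, P.~Stollmann, Discontinuities of the integrated density of states for random operators on Delone sets, \textit{Comm. Math. Phys.} \textbf{241} (2003), 235--243.

\bibitem{Last} Y.~Last, Quantum dynamics and decompositions of singular continuous spectra, \textit{J. Funct. Anal.} \textbf{142} (1996), 406--445.

\bibitem{LY} J.~Li, J.~You, The diffusion exponent of the critical almost Mathieu operator, arXiv:2612.27780.

\bibitem{MS} H.~Morton, P.~Samuelson, The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra, \textit{Duke Math. J.} \textbf{166} (2017), 801--854.

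\bibitem{Mou} E.~Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, \textit{Comm. Math. Phys.} \textbf{78} (1981), 391--408.

\bibitem{PSB} B.~Passaro, C.~Sire, V.~G.~Benza, Anomalous diffusion and conductivity in octagonal tiling models, \textit{Phys. Rev. B} \textbf{46} (1992), 13751.

\bibitem{PSS} Y.~Peres, W.~Schlag, B.~Solomyak, Sixty years of Bernoulli convolutions, in \textit{Fractal Geometry and Stochastics II}, Progr. Probab. \textbf{46}, Birkh\"auser, 2000, 39--65.

\bibitem{PS} J.~H.~H.~Perk, C.~L.~Schultz, New families of commuting transfer matrices in $q$-state vertex models, \textit{Phys. Lett. A} \textbf{84} (1981), 407--410.

\bibitem{SB} H.~Schulz-Baldes, J.~Bellissard, Anomalous transport: a mathematical framework, \textit{Rev. Math. Phys.} \textbf{10} (1998), 1--46.

\bibitem{Suto} A.~S\"ut\H{o}, The spectrum of a quasiperiodic Schr\"odinger operator, \textit{Comm. Math. Phys.} \textbf{111} (1987), 409--415.

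\end{thebibliography}

\end{document}
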